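\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textit{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rel}[1]{\mathcal{#1}}
\newcommand{\emptyword}{\varepsilon}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Length-reducing rewriting systems for virtually free groups
  and the Madlener--Otto conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madlener and Otto conjectured in 1987 that a group is presented by a
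finite complete length-reducing rewriting system only if it is plain,
that is, a free product of finitely many finite and infinite cyclic
groups. We first disprove the conjecture: the group $\PGL_2(\Z)$ has
such a system on four letters, with left-hand sides of length at most
three, and it belongs to an infinite family of counterexamples. We then
identify the correct class of groups up to a free factor. For a
finitely generated group $G$, there is a free group $F$ of finite rank
such that $G * F$ has a finite complete length-reducing rewriting system
if and only if $G$ is virtually free and has no subgroup
$\Z \times \Z/p\Z$ with $p$ prime. Weight-reducing systems give the same
class, even when the alphabet and the weights are required to be
invariant under inversion.
\end{abstract}

\section{Introduction}

This paper asks which groups can be presented by finite complete
rewriting systems in which every rule shortens the word. Our starting
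point is the work of Cain, Gray \& Malheiro \cite{cgm} on Chinese,
hypoplactic, and sylvester monoids. For Chinese monoids they replace the
standard generators by ones suited to a known cross-section, and then
obtain confluence from that cross-section. We apply the same strategy to
groups. The generating sets we need are of a different kind: they come
from actions on trees.

Finite complete length-reducing systems, also called finite
Church--Rosser Thue systems, solve the word problem in linear time
\cite{book}. Every plain group has one, and under various restrictions
on the rules no other group does. Cochet \cite{cochet} proved this when
all right-hand sides are empty, and Avenhaus, Madlener \& Otto
\cite{amo} when all left-hand sides have length two. Gilman
\cite{gilman} conjectured it for right-hand sides of length at most one,
and his conjecture was proved by Eisenberg \& Piggott \cite{eisenberg}.
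Madlener \& Otto \cite{mo_conjecture} conjectured that no restriction is
needed:
\begin{quote}
\emph{A group is presented by a finite complete length-reducing
rewriting system if and only if it is plain.}
\end{quote}
Elder \& Piggott \cite{ep} proved this for inverse-closed alphabets and
left-hand sides of length at most three. As far as we know, the general
case had remained open.

In \S~\ref{sec:amalgams} we show that the conjecture is false. We give
explicit finite complete length-reducing systems for an infinite family
of amalgams of finite groups, none of which is plain
(Theorem~\ref{thm:counter}). The family contains $\PGL_2(\Z)$. The
left-hand sides have length at most three and the right-hand sides have
length at most two. By the results just quoted, neither bound can be
lowered.

Two necessary conditions are known for a group to have a finite complete
length-reducing system. Diekert \cite{diekert} proved that it must be
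virtually free. Madlener \& Otto \cite{mo_commute} proved that its
finitely generated abelian subgroups must be finite or infinite cyclic,
which for a virtually free group means that there is no subgroup
$\Z \times \Z/p\Z$. In \S~\ref{sec:vf} we prove the converse up to a free
factor: \emph{if a finitely generated group $G$ satisfies these two
conditions, then $G * F$ has a finite complete length-reducing system
for some free group $F$ of finite rank} (Theorem~\ref{thm:main}). This
determines the finitely generated subgroups, and the free factors, of
groups with such systems. In particular, every obstruction that passes to
finitely generated subgroups follows from the two known ones. Allowing a
free factor is the stable point of view taken by Gray \& Linton
\cite{graylinton} for general finite complete systems. The passage from
group actions on digraphs to rewriting systems, which is where the free
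factor enters, is carried out in \S~\ref{sec:digraphs}.

We leave two questions open. First, we do not determine the least
possible rank of $F$, and we do not know whether it can always be zero.
Second, our length-reducing systems are not inverse-closed. The
inverse-closed case of the conjecture is tied to Shapiro's question
\cite{shapiro} of whether a group must be plain if it has a locally
finite undirected Cayley graph with unique geodesics; see
\cite{ep,egpst}. Theorem~\ref{thm:main} shows that the answer is
negative when the edges may have arbitrary positive integer lengths. A
positive answer would therefore have to use the fact that all edges have
the same length.

\section{Preliminaries}

\subsection{Words and rewriting systems}

Let $A$ be a finite alphabet. We write $A^*$ for the free monoid on $A$,
$\emptyword$ for the empty word, and $|w|$ for the length of a word $w$.
A \defterm{rewriting system} $(A,\rel{R})$ consists of a set $\rel{R}$ of
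rules $\ell \to r$ with $\ell,r \in A^*$. A reduction step replaces a
word $u\ell v$ by $urv$, and a word to which no step applies is
\defterm{irreducible}. The system \defterm{presents} the quotient of
$A^*$ by the congruence generated by $\rel{R}$. It is \defterm{complete}
if there is no infinite sequence of steps and every congruence class
contains just one irreducible word. In that case $\nf(w)$ denotes the
irreducible word in the class of $w$.

A \defterm{weight function} assigns a positive integer $\wt(a)$ to each
letter $a$, and is extended additively to words. A system is
\defterm{weight-reducing} if it has a weight function with
$\wt(\ell) > \wt(r)$ for every rule $\ell \to r$. It is
\defterm{length-reducing} if this holds when all letters have weight $1$.
In a complete weight-reducing system, $\nf(w)$ is the unique word of
least weight in the class of $w$. A weight-reducing system presenting a
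group is \defterm{symmetric} if the inverse of each letter is represented
by a letter of the same weight.

As in \cite{cgm}, completeness will always be deduced from the following
standard observation.

\begin{lemma}
\label{lem:criterion}
Let $(A,\rel{R})$ be weight-reducing, and let $\theta : A^* \to H$ be a
surjective homomorphism with $\theta(\ell) = \theta(r)$ for every rule
$\ell \to r$. If $\theta$ is injective on irreducible words, then
$(A,\rel{R})$ is complete and presents $H$.
\end{lemma}

\begin{proof}
Each step lowers the weight, so reduction terminates. Reduction preserves
images under $\theta$, so two words with the same image reduce to the
same irreducible word.
\end{proof}

\subsection{Groups and trees}

A group is \defterm{plain} if it is a free product of finitely many
groups, each finite or infinite cyclic. It is \defterm{virtually free} if
it has a free subgroup of finite index. We write $F_m$ for the free group
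of rank $m$.

We use two classical results. A finitely generated virtually free group
acts without inversions on a locally finite tree, with finite vertex
stabilizers and finitely many orbits of vertices \cite{kps,serre}. A
finitely generated group whose word problem is a context-free language is
virtually free \cite{mullerschupp,dunwoody}.

An \defterm{arc} in a tree $T$ is a subgraph that is a finite path with
at least one edge. Arcs are not oriented. A \defterm{chain} of length
$n \geq 0$ is a sequence of edges $e_0,\ldots,e_n$ of $T$ in which
consecutive edges are distinct and share a vertex. It is
\defterm{straight} if it lists the edges of an arc in order. Since $T$ is
a tree, a chain is straight if and only if every three consecutive terms
form a straight chain. Any two edges are joined by a unique straight
chain. Every other chain joining them contains all the edges of the
straight one, and is strictly longer.

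\section{Amalgams of finite groups}
\label{sec:amalgams}

\subsection{Normal forms}

Let $q \geq 3$ be a prime power, and let $S$ be the group of maps
$z \mapsto \alpha z + \beta$, with $\alpha \neq 0$, of the field of order
$q$. Let $C$ be the subgroup of maps $z \mapsto cz$, identified with the
multiplicative group of the field. Let $s$ be the involution
$z \mapsto 1-z$. Every element of $S - C$ has the form $csc'$ with
$c,c' \in C$. For $c \in C - \{1\}$, the element $scs$ is the map
$z \mapsto cz + (1-c)$. It lies outside $C$, and
\begin{equation}
\label{eq:scs}
scs = \lambda(c)\,s\,\rho(c), \qquad\text{where }
\lambda(c) = 1-c \text{ and } \rho(c) = \frac{c}{c-1}.
\end{equation}
Let $B$ be any finite group containing $C$ as a proper subgroup, and let
\[
G = S *_C B.
\]

\begin{lemma}
\label{lem:notplain}
The group $G$ is not plain.
\end{lemma}

\begin{proof}
Since $C$ is proper in both factors, $G$ is infinite. Since $G$ has
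torsion, it is not infinite cyclic. So if $G$ were plain, it would be a
free product of two non-trivial groups, and would act on a tree without
inversions, with trivial edge stabilizers and no global fixed vertex.
Each of the finite groups $S$ and $B$ would fix a vertex. The non-trivial
group $C$ would fix the path between these vertices, so they would
coincide. Then $G$ would fix a vertex, which is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:amalgamnf}
Every element of $G$ has a unique expression
\begin{equation}
\label{eq:amalgamnf}
b_1\,s\,b_2\,s \cdots s\,b_n
\end{equation}
with $n \geq 1$, all $b_i \in B$, and $b_i \notin C$ for $1 < i < n$.
\end{lemma}

\begin{proof}
Since $B$ and $s$ generate $G$, each element has an expression
\eqref{eq:amalgamnf} with all $b_i \in B$. If $b_i \in C$ for some
$1 < i < n$, then $s^2 = 1$ or \eqref{eq:scs} gives an expression with
smaller $n$. This proves existence.

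By the normal form theorem for amalgams \cite[\S~I.1]{serre}, a product
whose factors lie alternately in $S - C$ and $B - C$, beginning and
ending in $S - C$, does not lie in $B$. Suppose that
$b_1s\cdots sb_n = b'_1s\cdots sb'_m$, both expressions being of the
required form. If $n = 1$ or $m = 1$, it follows that $n = m = 1$ and
$b_1 = b'_1$. Otherwise let $b = (b'_1)^{-1}b_1$, so that
\[
(b'_m)^{-1}s \cdots s\,(b'_2)^{-1}\;(s\,b\,s)\;b_2\,s\cdots s\,b_n = 1.
\]
Deleting the two outermost factors leaves a product that lies in $B$. If
$b \notin C$, this product is alternating. If $b \in C - \{1\}$, it is
alternating when $sbs$ is read as one factor from $S - C$. Both cases are
impossible, so $b_1 = b'_1$. Cancel $b_1s$ and apply induction.
\end{proof}

\subsection{Length-reducing rewriting system}

We take the coset $Bs$ as the generating set. Let $A = \{x_b : b \in B\}$
and define $\theta : A^* \to G$ by $\theta(x_b) = bs$. Let $\rel{R}$
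consist of the following rules, where $b,d \in B$ and $c \in C - \{1\}$:
\begin{align}
x_b\,x_1\,x_d &\to x_{bd}, \label{eq:rule1}\\
x_b\,x_c\,x_d &\to x_{b\lambda(c)}\,x_{\rho(c)d}, \label{eq:rule2}\\
x_1\,x_1 &\to \emptyword. \label{eq:rule3}
\end{align}
The system is finite and length-reducing. Rules \eqref{eq:rule1} and
\eqref{eq:rule3} hold in $G$ because $s^2 = 1$, and the rules
\eqref{eq:rule2} hold by \eqref{eq:scs}.

\begin{lemma}
\label{lem:amalgamirr}
The map $\theta$ is a bijection from the set of irreducible words to $G$.
\end{lemma}

\begin{proof}
Let $L$ be the set of non-empty words to which neither \eqref{eq:rule1}
nor \eqref{eq:rule2} applies. These are the words
$x_{b_1}\cdots x_{b_n}$ with $n \geq 1$ and $b_i \notin C$ for
$1 < i < n$. Since
\[
\theta(x_{b_1}\cdots x_{b_n}) = (b_1sb_2s\cdots sb_n)\,s,
\]
Lemma~\ref{lem:amalgamnf} shows that $\theta$ maps $L$ bijectively to
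$G$. The letter $x_1$ can occur only at the ends of a word in $L$, so the
only word in $L$ to which \eqref{eq:rule3} applies is $x_1x_1$. The set
of irreducible words is therefore obtained from $L$ by replacing $x_1x_1$
with $\emptyword$, and these two words have the same image.
\end{proof}

Lemmata~\ref{lem:criterion}, \ref{lem:notplain}, and \ref{lem:amalgamirr}
together give our first result:

\begin{theorem}
\label{thm:counter}
$(A,\rel{R})$ is a finite complete length-reducing rewriting system
presenting the group $S *_C B$, which is not plain. Hence the
Madlener--Otto conjecture is false.
\end{theorem}

\begin{example}
The group $\PGL_2(\Z)$ has the well-known presentation
\[
\langle r,c,s \mid r^2 = c^2 = s^2 = (rc)^2 = (cs)^3 = 1\rangle,
\]
where
\[
r = \begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
c = \begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
s = \begin{pmatrix}-1&0\\1&1\end{pmatrix};
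\]
see \cite[ch.~7]{coxetermoser}. This is the case $q = 3$ and
$B = \{1,c,r,rc\}$, and here $\lambda(c) = \rho(c) = c$. So $\PGL_2(\Z)$
is presented by the complete system on the four letters
$x_1,x_c,x_r,x_{rc}$ with rules
\[
x_bx_1x_d \to x_{bd}, \qquad x_bx_cx_d \to x_{bc}x_{cd}, \qquad
x_1x_1 \to \emptyword \qquad (b,d \in B).
\]
\end{example}

\begin{remark}
Join the cosets $gB$ and $gsB$ for every $g \in G$. The resulting graph
is a tree of complete graphs on $q$ vertices, so it has unique geodesics.
Its vertices have non-trivial stabilizers, but $G$ acts freely and
transitively on its oriented edges. Its line digraph is the Cayley
digraph of $G$ with respect to $Bs$. The behaviour of shortest paths in
line digraphs, and the fact that line digraphs can be Cayley digraphs,
are familiar from the study of interconnection networks \cite{fya,befs}.
\end{remark}

\section{Geodetic digraphs}
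\label{sec:digraphs}

\subsection{From digraphs to rewriting systems}

We call the edges of a digraph \defterm{arrows}, to distinguish them from
the edges of a tree. Parallel arrows are allowed, and all paths are
directed. In a \defterm{weighted} digraph each arrow has a positive
integer weight, and a \defterm{geodesic} is a path of least total weight
among the paths with the same initial and terminal vertices.

\begin{definition}
\label{def:model}
A \defterm{geodetic model} for a group $G$ is a non-empty weighted
digraph $X$ with a weight-preserving action of $G$ such that:
\begin{enumerate}
\item $G$ acts freely on the vertices, and there are finitely many orbits
  of vertices and of arrows;
\item for all vertices $x$ and $y$ there is exactly one geodesic from $x$
  to $y$;
\item there is a constant $K$ such that a path is a geodesic whenever all
  of its subpaths with at most $K$ arrows are geodesics.
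\end{enumerate}
The model is \defterm{symmetric} if for each arrow from $x$ to $y$ there
is an arrow of the same weight from $y$ to $x$.
\end{definition}

The next proposition rests on the normal form for the universal group of
a groupoid \cite{higgins}. We give the argument directly.

\begin{proposition}
\label{prop:model}
Let $X$ be a geodetic model for $G$ with $m$ orbits of vertices. Then
$G * F_{m-1}$ is presented by a finite complete weight-reducing system.
This system is symmetric if $X$ is symmetric, and length-reducing if all
arrows of $X$ have weight $1$.
\end{proposition}

\begin{proof}
Let $v_1,\ldots,v_m$ represent the orbits of vertices, and let
$t_1,\ldots,t_m$ be a basis of $F_m$. Let $H$ be the subgroup of
$G * F_m$ generated by the elements $t_i^{-1}gt_j$ with $g \in G$. Then
$t_1Ht_1^{-1}$ is generated by $G$ and the elements $t_jt_1^{-1}$ with
$j \geq 2$, so $H \cong G * F_{m-1}$.

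Let $A$ be the set of orbits of arrows, with weights inherited from $X$.
Each path in $X$ has a label in $A^*$. Call a word \defterm{composable}
if it is the label of a path. This happens precisely when each letter
ends in the orbit of vertices in which the next letter begins. Since the
action is free, a path is determined by its label and its initial vertex.
For $a \in A$, take the unique arrow in $a$ that starts at some $v_i$. If
it ends at $gv_j$, set $\theta(a) = t_i^{-1}gt_j$. By induction on
length, the label $w$ of any path from $v_i$ to $gv_j$ satisfies
\begin{equation}
\label{eq:theta}
\theta(w) = t_i^{-1}gt_j.
\end{equation}
Such a path exists for all $i$, $g$, and $j$, and the set of elements
$t_i^{-1}gt_j$ is closed under inversion. So $\theta : A^* \to H$ is
surjective.

For each non-geodesic path with at most $K$ arrows, take the rule
$\ell \to r$, where $\ell$ is its label and $r$ is the label of the
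geodesic with the same ends. There are finitely many such rules. They
reduce weight, and $\theta(\ell) = \theta(r)$ by \eqref{eq:theta}.

Let $w$ be irreducible, and factor it as $w_1\cdots w_n$, where the $w_h$
are its maximal composable factors. By condition~3, each $w_h$ labels a
non-empty geodesic, say from $v_{i_h}$ to $g_hv_{j_h}$. Then
\[
\theta(w) = t_{i_1}^{-1}g_1t_{j_1}\;t_{i_2}^{-1}g_2t_{j_2}\cdots
t_{i_n}^{-1}g_nt_{j_n}.
\]
We have $j_h \neq i_{h+1}$ by maximality of the factors. If $g_h = 1$,
then $i_h \neq j_h$, because a non-empty geodesic is not closed. So after
deleting the trivial $g_h$, this expression is reduced in $G * F_m$.
Hence $\theta(w)$ determines the sequence of triples $(i_h,g_h,j_h)$. By
condition~2, each triple determines $w_h$. Thus $\theta$ is injective on
irreducible words, and Lemma~\ref{lem:criterion} applies. The assertion
about symmetry follows from \eqref{eq:theta}, and the assertion about
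lengths is immediate.
\end{proof}

\subsection{Removing the weights}

\begin{lemma}
\label{lem:subdivide}
If $G$ has a geodetic model, then it has one in which all arrows have
weight $1$.
\end{lemma}

\begin{proof}
Let $X$ be a geodetic model. Form $X'$ by replacing each arrow of weight
$w$ by a directed path of $w$ arrows of weight $1$. Since $G$ acts freely
on the arrows of $X$, condition~1 holds for $X'$. Each new vertex has one
incoming and one outgoing arrow. For a vertex $p$ of $X'$, let $p^+$ be
the first vertex of $X$ at or after $p$, and let $p^-$ be the last vertex
of $X$ at or before $p$.

A path from $p$ to $p_1$ that meets a vertex of $X$ has three parts: the
forced path from $p$ to $p^+$, a path in $X$ from $p^+$ to $p_1^-$, and
the forced path from $p_1^-$ to $p_1$. Call the second part its
\defterm{middle}. There are two cases.
\begin{enumerate}
\item The vertices $p$ and $p_1$ are interior to the same arrow of $X$,
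  with $p$ at or before $p_1$. Every path from $p$ to $p_1$ then begins
  with the direct path along that arrow, which is thus the unique
  geodesic.
\item Otherwise every path from $p$ to $p_1$ meets a vertex of $X$, and
  it is a geodesic if and only if its middle is a geodesic of $X$. So the
  geodesic is again unique.
\end{enumerate}
This proves condition~2.

Now take a non-geodesic path from $p$ to $p_1$. It meets a vertex of $X$.
If its middle is not a geodesic, then the middle contains a non-geodesic
subpath made of at most $K$ arrows of $X$, and this has bounded length in
$X'$. If its middle is a geodesic, then we are in case~1, and the middle
runs from the end of an arrow of $X$ to the start of that arrow. There
are finitely many orbits of arrows, so the whole path has bounded length.
This proves condition~3.
\end{proof}

Notice that subdivision does not preserve symmetry, since an arrow and
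its reverse are subdivided separately.

\section{Virtually free groups}
\label{sec:vf}

\subsection{Necessary conditions}

The conditions in this subsection are those of Diekert \cite{diekert} and
Madlener \& Otto \cite{mo_commute}. We include short proofs that allow
weights. Let $(A,\rel{R})$ be a finite complete weight-reducing system
presenting a group $H$.

\begin{lemma}
\label{lem:bounded}
For each $u \in A^*$ there is a constant $M$ with the following property.
If $p\alpha$ is irreducible, and either $|\alpha| = M$ or
$p = \emptyword$, then $\nf(p\alpha u) = p\,\nf(\alpha u)$. The dual
statement holds for left multiplication by $u$.
\end{lemma}

\begin{proof}
Let $\bar{u}$ represent the inverse of $u$, and let $w = p\alpha$. Since
$w$ has least weight in its class,
$\wt(w) \leq \wt(\nf(wu)) + \wt(\bar{u})$. So any reduction of $wu$ takes
at most $n = \wt(u) + \wt(\bar{u})$ steps. Let $m$ bound the lengths of
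the left-hand sides. Every prefix of $w$ is irreducible, so each step
shortens the untouched prefix of $w$ by at most $m$ letters. Hence
$M = nm$ has the required property.
\end{proof}

\begin{proposition}
\label{prop:necessary}
The group $H$ is virtually free, and no element of infinite order in $H$
commutes with a non-trivial element of finite order.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bounded}, a pushdown automaton can keep on its stack
the normal form of the input read so far. So the word problem of $H$ is
context-free, and $H$ is virtually free.

Suppose that $g$ has infinite order and commutes with an element $c$ of
finite order $e > 1$. Let $w$ and $w'$ be the irreducible words
representing $g^n$ and $g^nc = cg^n$. By Lemma~\ref{lem:bounded},
\[
w = p\alpha = \beta v, \qquad w' = p\alpha' = \beta'v,
\]
where the lengths of $\alpha,\alpha',\beta,\beta'$ are bounded
independently of $n$. Since $|w| \to \infty$, for large $n$ both $\beta$
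and $\beta'$ are prefixes of $p$. They are distinct, because
$\beta' = c\beta$ in $H$. Interchanging $w$ and $w'$ if necessary, we may
write $\beta' = \beta z$ with $z$ non-empty. Then $z$ represents a
conjugate of $c^{\pm 1}$.

The words $v$ and $zv$ have a common prefix of length $|p| - |\beta|$,
which exceeds $e|z|$ for large $n$. So $z^e$ is a prefix of $v$. But
$z^e$ is a non-empty word representing the identity, so it is reducible.
This contradicts the irreducibility of $w$.
\end{proof}

\subsection{Windows}

In this subsection and the next, $G$ is an infinite finitely generated
virtually free group with no subgroup $\Z \times \Z/p\Z$ for any prime
$p$. We construct a symmetric geodetic model for $G$. Fix an action of
$G$ without inversions on a locally finite tree $T$, with finite vertex
stabilizers $G_v$ and finitely many orbits of vertices. The tree $T$ is
infinite.

\begin{lemma}
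\label{lem:acyl}
There is an integer $k \geq 1$ such that every non-trivial element of $G$
fixes at most $k$ vertices of $T$.
\end{lemma}

\begin{proof}
Let $G$ have a free subgroup of index $n$, and let $V$ be a set of
representatives for the orbits of vertices. Suppose that $c \neq 1$ fixes
a vertex. Then $c$ has finite order, so by hypothesis its centralizer $Z$
meets the free subgroup trivially. Hence $|Z| \leq n$. If $c$ fixes $gv$
with $v \in V$, then $g^{-1}cg \in G_v$, and each value of $g^{-1}cg$
arises from exactly $|Z|$ elements $g$. So we may take
$k = n\sum_{v \in V}|G_v|$.
\end{proof}

A \defterm{window} is an arc of $T$ with $2k+1$ edges, and its
\defterm{centre} is its middle edge. An element of $G$ that preserves a
window preserves its centre. As there are no inversions, it fixes every
vertex of the window, and so is trivial by Lemma~\ref{lem:acyl}. Thus $G$
acts freely on the set of windows.

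Let $x$ and $y$ be windows, and let $e_0,\ldots,e_n$ be the straight
chain from the centre of $x$ to the centre of $y$. Define
\[
d(x,y) = n, \qquad
a(x,y) = \max\{\, j \leq n : e_0,\ldots,e_j \text{ all lie in } x \,\}.
\]
So $a(x,y)$ measures how far $x$ extends towards $y$, and
$0 \leq a(x,y) \leq \min\{k,n\}$.

Let $N = 33k$. Let $X$ be the weighted digraph whose vertices are the
windows, with two kinds of arrows:
\begin{itemize}
\item If $x \cup y$ is an arc with $2k+2$ edges, there is a
  \defterm{slide} from $x$ to $y$, of weight $N$. In this case
  $d(x,y) = 1$.
\item If $x \neq y$ and
  \begin{equation}
  \label{eq:range}
  d(x,y) - a(x,y) - a(y,x) \leq 2k,
  \end{equation}
  there is a \defterm{jump} from $x$ to $y$, of weight
  $N d(x,y) + \sigma(x,y)$, where
  \begin{equation}
  \label{eq:surcharge}
  \sigma(x,y) = 14k + d(x,y) - 2a(x,y) - 2a(y,x).
  \end{equation}
  We call $d(x,y)$ the \defterm{span} of the jump and $\sigma(x,y)$ its
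  \defterm{surcharge}.
\end{itemize}
The idea is that a window travels through $T$ by sliding, and uses a jump
only to line itself up at the start or the end of the journey.

The definition is $G$-invariant and symmetric in $x$ and $y$. Spans are
at most $4k$ and $T$ is locally finite, so $X$ satisfies condition~1 of
Definition~\ref{def:model}. From \eqref{eq:range} and the inequality
$d - 4\min\{k,d\} \geq -3k$, valid for all $d \geq 0$, we get
\begin{equation}
\label{eq:bounds}
11k \leq \sigma(x,y) \leq 16k
\end{equation}
for every jump.

The \defterm{trace} of an arrow from $x$ to $y$ is the straight chain
from the centre of $x$ to the centre of $y$. The trace of a path is
obtained by joining the traces of its arrows end to end, and the path is
\defterm{straight} if its trace is straight. The weight of a path is $N$
times the length of its trace, plus the sum of its surcharges.

\begin{lemma}
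\label{lem:slides}
There is a straight path from $x$ to $y$ consisting of slides if and only
if $x$ and $y$ lie in a common arc, and this path is then unique. If
$a(x,y) = a(y,x) = k$, then $x$ and $y$ lie in a common arc.
\end{lemma}

\begin{proof}
A slide removes an edge at one end of a window and adds an edge at the
other. If the next slide removed the edge just added, the centre would
return to its previous position, and the path would not be straight. So
along a straight path of slides, edges are always added at the same end.
The windows on the path are then the consecutive windows of an arc having
$x$ and $y$ at its ends, and this arc is determined by $x$ and $y$.
Conversely, within an arc one can slide from any window to any other.

If $a(x,y) = a(y,x) = k$, then $x$ contains $e_0,\ldots,e_k$ and $y$
contains $e_{n-k},\ldots,e_n$. The remaining edges of $x$ and $y$ extend
the arc $e_0,\ldots,e_n$ at its two ends.
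\end{proof}

\begin{lemma}
\label{lem:firstjump}
Suppose that $a = a(x,y) < k$, and that a straight path from $x$ to $y$
begins with $i$ slides followed by a jump from $x'$ to $y'$. Then:
\begin{enumerate}
\item $a(x',y') \leq a - i$;
\item $\sigma(x',y') \geq 13k - 2a$, with equality if and only if
  $i = 0$, the jump has span $k$, and $y'$ contains the centre of $x$.
\end{enumerate}
The dual statements hold for the last jump of the path when
$a(y,x) < k$.
\end{lemma}

\begin{proof}
Let $e_0,\ldots,e_n$ be the trace, and let $a' = a(x',y')$. The window
$x'$ has centre $e_i$ and contains $e_{i+a'}$. By Lemma~\ref{lem:slides},
$x$ and $x'$ lie in a common arc, which therefore contains
$e_0,\ldots,e_{i+a'}$. The window $x$ consists of the edges of this arc
within distance $k$ of $e_0$. So $a \geq \min\{k,i+a'\}$. Since $a < k$,
part~1 follows.

Let $d$ be the span of the jump. Since $a(y',x') \leq \min\{k,d\}$,
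\[
\sigma(x',y') \geq 14k + d - 2(a-i) - 2\min\{k,d\} \geq 13k - 2a + 2i.
\]
So equality in part~2 forces $i = 0$, $d = k$, and $a(y',x') = k$, and
then $y'$ contains $e_0$. Conversely, these conditions give
$a(x',y') = a$ and $a(y',x') = k$, and hence equality. The dual
statements follow by reversing the path.
\end{proof}

\subsection{Geodesics}

\begin{lemma}
\label{lem:unique}
For all windows $x$ and $y$, there is exactly one geodesic from $x$ to
$y$ in $X$. It is straight, and only its first and last arrows can be
jumps.
\end{lemma}

\begin{proof}
Let $e_0,\ldots,e_n$ be the straight chain from the centre of $x$ to the
centre of $y$, and let $a = a(x,y)$ and $b = a(y,x)$. In each case below
we exhibit a straight path $P$ from $x$ to $y$ with at most two jumps. By
\eqref{eq:bounds}, its weight is at most $Nn + 32k < N(n+1)$. So every
path from $x$ to $y$ that is not straight is heavier than $P$. Since
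$2 \cdot 11k > 16k$ and $3 \cdot 11k > 2 \cdot 16k$, so is every straight
path with more jumps than $P$. It thus suffices to compare $P$ with
straight paths having no more jumps than $P$.

\begin{enumerate}

\item \emph{The windows $x$ and $y$ lie in a common arc.} Let $P$ be the
  straight path of slides, which is unique by Lemma~\ref{lem:slides}.

  In the remaining cases we assume that $x$ and $y$ do not lie in a
  common arc. By Lemma~\ref{lem:slides}, every straight path from $x$ to
  $y$ then has a jump, and $a < k$ or $b < k$.

\item \emph{Exactly one of $a$ and $b$ is less than $k$.} By symmetry,
  assume that $a < k = b$. Then $n \geq k$, and $e_0,\ldots,e_n$ together
  with $y$ form an arc. Let $z$ be the window in this arc with centre
  $e_k$. We have $d(x,z) = a(z,x) = k$, so there is a jump from $x$ to
  $z$. Let $P$ be this jump followed by the slides from $z$ to $y$. Its
  surcharge is $13k - 2a$.

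  By Lemma~\ref{lem:firstjump}, a straight path with one jump that is no
  heavier than $P$ begins with a jump to a window $y'$ that has centre
  $e_k$ and contains $e_0$. The rest of the path consists of slides, so
  $y'$ and $y$ lie in a common arc. This arc contains $e_0$ and $y$, so
  $y' = z$, and the path is $P$.

\item \emph{We have $a,b < k$ and $n - a - b \leq 2k$.} Let $P$ be the
  jump from $x$ to $y$. Consider a straight path consisting of $i$
  slides, a jump from $x'$ to $y'$, and $j$ slides. By
  Lemma~\ref{lem:firstjump},
  \begin{equation}
  \label{eq:onejump}
  d(x',y') = n-i-j, \qquad a(x',y') \leq a-i, \qquad a(y',x') \leq b-j.
  \end{equation}
  Hence $\sigma(x',y') \geq \sigma(x,y) + i + j$ by
  \eqref{eq:surcharge}. So the path is heavier than $P$ unless
  $i = j = 0$, in which case it is $P$.

\item \emph{We have $a,b < k$ and $n - a - b > 2k$.} A straight path with
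  one jump would satisfy \eqref{eq:onejump}, and its jump would violate
  \eqref{eq:range}. So two jumps are needed. Let $z$ and $z'$ be the
  windows with edges $e_0,\ldots,e_{2k}$ and $e_{n-2k},\ldots,e_n$. Let
  $P$ consist of the jump from $x$ to $z$, the slides from $z$ to $z'$,
  and the jump from $z'$ to $y$. Its surcharges are $13k - 2a$ and
  $13k - 2b$.

  By Lemma~\ref{lem:firstjump}, a straight path with two jumps that is no
  heavier than $P$ begins with a jump to a window that has centre $e_k$
  and contains $e_0$, and ends with a jump from a window that has centre
  $e_{n-k}$ and contains $e_n$. These two windows are joined by slides,
  so they lie in a common arc, which contains $e_0,\ldots,e_n$. They are
  therefore $z$ and $z'$, and the path is $P$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem:local}
Let $Q$ be a path in $X$ all of whose subpaths with at most $2k+1$ arrows
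are geodesics. Then $Q$ is a geodesic.
\end{lemma}

\begin{proof}
We may assume that $Q$ has at least $2k+2$ arrows. Let it run from $x$ to
$y$. Lemma~\ref{lem:unique}, applied to subpaths with three arrows, shows
that only the first and last arrows of $Q$ can be jumps. So any three
consecutive terms of the trace of $Q$ lie in the trace of a subpath with
two arrows. Such subpaths are straight, and hence so is $Q$. Let
$e_0,\ldots,e_n$ be its trace, and let $a = a(x,y)$ and $b = a(y,x)$. The
path $Q$ has at least $2k$ slides, so $n \geq 2k$.

If $Q$ begins with a slide, then it begins with $k$ slides, and $a = k$
by Lemma~\ref{lem:slides}. Suppose instead that $Q$ begins with a jump.
Consider the subpath formed by this jump and the next $k$ slides, and let
it end at $y'$. Then $a(y',x) = k$. This subpath is a geodesic containing
a jump, so it falls under case~2 of the proof of Lemma~\ref{lem:unique}.
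Hence the jump has span $k$ and ends at a window containing $e_0$, and
$a = a(x,y') < k$. By Lemma~\ref{lem:firstjump}, its surcharge is
$13k - 2a$. The dual conclusions hold at the other end of $Q$.

If $Q$ has no jump, it has weight $Nn$ and is a geodesic. Otherwise
$\min\{a,b\} < k \leq n$, so $x$ and $y$ do not lie in a common arc. If
$Q$ has one jump, then $x$ and $y$ fall under case~2, and $Q$ has the
same weight as the geodesic found there. If $Q$ has two jumps, then
$a,b < k$ and $n \geq 4k$, so $n - a - b > 2k$. Then $x$ and $y$ fall
under case~4, and again $Q$ has the same weight as the geodesic.
\end{proof}

Lemmata~\ref{lem:unique} and \ref{lem:local} give conditions~2 and~3 of
Definition~\ref{def:model}. We have therefore shown:

\begin{proposition}
\label{prop:windows}
$X$ is a symmetric geodetic model for $G$.
\end{proposition}

\subsection{Deducing the characterization}

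\begin{theorem}
\label{thm:main}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item for some $m \geq 0$, the group $G * F_m$ is presented by a finite
  complete length-reducing rewriting system;
\item for some $m \geq 0$, the group $G * F_m$ is presented by a
  symmetric finite complete weight-reducing rewriting system;
\item $G$ embeds in a group presented by a finite complete
  length-reducing rewriting system;
\item $G$ embeds in a group presented by a finite complete
  weight-reducing rewriting system;
\item $G$ is virtually free and has no subgroup isomorphic to
  $\Z \times \Z/p\Z$ for any prime $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1) \Rightarrow (3) \Rightarrow (4)$ and
$(2) \Rightarrow (4)$ are immediate. Both properties in (5) pass to
subgroups, so $(4) \Rightarrow (5)$ follows from
Proposition~\ref{prop:necessary}.

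Assume (5). If $G$ is finite, take its non-identity elements as letters,
and rewrite each word of length two to its product, or to $\emptyword$ if
the product is trivial. This system is symmetric and length-reducing, and
it is complete and presents $G$ by Lemma~\ref{lem:criterion}. So (1) and
(2) hold. If $G$ is infinite, it has a symmetric geodetic model by
Proposition~\ref{prop:windows}, and Proposition~\ref{prop:model} gives
(2). By Lemma~\ref{lem:subdivide}, $G$ also has a geodetic model in which
all arrows have weight $1$, and Proposition~\ref{prop:model} gives (1).
\end{proof}

\end{document}
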